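\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}\def\HH{\mathbb{H}}\def\MM{\mathbb{M}}\def\TT{\mathbb{T}}
\def\Qb{\bar{\mathbb{Q}}}\def\Gm{\mathbb{G}_m}\def\ay{\mathbf{i}}
\def\cx{\mathcal{X}}\def\cu{\mathcal{U}}\def\cm{\mathcal{M}}
\def\ux{\underline{x}}\def\xc{\mathrm{X}^{\circ}}
\def\CH{\mathrm{CH}}\def\IH{\mathrm{IH}}\def\cl{\mathrm{cl}}
\def\ord{\mathrm{ord}}\def\rk{\mathrm{rk}}

\begin{document}

\title{Ap\'ery numbers at the south pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

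\begin{abstract}
We show that the Ap\'ery numbers of any Fano manifold with a Laurent polynomial mirror are algebraic linear combinations of limits of a single truncated higher normal function and its derivatives. For each of the 105 families of Fano threefolds, this function comes from a motivic cohomology class on the compact fibers of the Landau-Ginzburg model. This extends a theorem of Golyshev, Kerr and Sasaki on the five Mukai threefolds.

Two classes on the compact fibers suffice for toric Fano manifolds with $b_6\leq b_4$, hence for all those of dimension at most five. In each dimension from six on, we exhibit a toric Fano manifold whose mirror is not tempered, and whose normal function does not come from the compact fibers.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof that $\zeta(3)$ is irrational rests on two rational solutions $a_k,b_k$ of a recursion, for which $b_k-\tfrac16\zeta(3)a_k$ is exponentially smaller than either. Beukers \cite{Be} wrote these remainders as triple integrals. In today's language, $a_k$ is the constant term of $\phi^k$, where $\phi$ is a Laurent polynomial mirror to the Fano threefold $V_{12}$, and Beukers integrates the negative powers of $\phi$. His integrals obey the same recursion as $a_k$ because the pencil $1=t\phi$ has an involution exchanging its ``north pole'' $t=0$ with its ``south pole'' $t=\infty$. Few pencils have such a symmetry. We shall see that the link between Ap\'ery limits and integrals of negative powers holds for all of them.

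Let $\phi\in\Qb[x_1^{\pm1},\dots,x_n^{\pm1}]$, $n\geq2$, have the origin in the interior of its Newton polytope $\Delta$. Write $a_k$ for the constant term of $\phi^k$, and $R$ for the radius of convergence of $A(t)=\sum a_kt^k$, which is finite \cite{DvdK}. We call $\phi$ a \emph{mirror} of a Fano $n$-fold $\xc$ if $e^{-a_1s}\sum a_ks^k/k!$ is the quantum period of $\xc$. Let
$$L=q_0(t)\delta^r+\dots+q_r(t),\qquad \delta=t\tfrac{d}{dt},$$
be the operator of least order killing $A$, with $q_j\in\Qb[t]$ coprime, and $T_\sigma$ its monodromy at $\sigma$. A point $\sigma\in\CC^*$ is \emph{apparent} if $\ord_\sigma q_0>\rk(T_\sigma-I)$.

A \emph{solution of the recursion} is a series $U=\sum u_kt^k\in\Qb[[t]]$ with $LU\in\Qb[t]$. It is \emph{proper} if $u_k$ also satisfies, for large $k$, the recursion of least order over $\Qb(k)$ satisfied by $a_k$. We say that $U$ has \emph{Ap\'ery number} $\alpha$ if $U-\alpha A$ has radius of convergence greater than $R$. When the singularities on $|t|=R$ are conifold points, every finite limit $\lim u_k/a_k$ is an Ap\'ery number. This is proved in \S\ref{S44}, where slowly converging limits are treated as well.

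\medskip
\noindent\textbf{Arithmetic Mirror Symmetry.}
Golyshev, Kerr and Sasaki \cite{GKS} posed the problem of exhibiting the Ap\'ery numbers of Fano manifolds as limits of normal functions of cycles on a Calabi-Yau pencil, supplemented by extension classes of limiting mixed Hodge structures. Following computations of da Silva \cite{dS}, they solved it for the five Mukai threefolds. Kerr \cite[\S10]{Ke2} reduced a class of cases with $r=n$ and $\deg_tL=2$ to the Beilinson-Hodge conjecture, and Ovcharenko \cite[Cor.~1.7]{Ov} used this to treat five fourfolds.

Our first result has no restriction on dimension, Picard rank or singular fibers. Put $\Omega=\tfrac{dx_1}{x_1}\wedge\dots\wedge\tfrac{dx_n}{x_n}$. We abbreviate ``truncated higher normal function'' to THNF; the notion is recalled in \S\ref{S3}.

\begin{thm}\label{tA}
There is a rational relative $n$-cycle $\Gamma$ such that
$$V(t)=\int_\Gamma\frac{\Omega}{1-t\phi}=-\sum_{\ell\geq1}v_\ell t^{-\ell}$$
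is holomorphic for $R<|t|\leq\infty$, is a branch of the THNF of the coordinate symbol $\{\ux\}\in H^n_{\mathcal M}(\Gm^n,\QQ(n))$, and has the following properties.

\textup{(a)} Every Ap\'ery number is a $\Qb$-linear combination of the $v_\ell$ and of derivatives $V^{(j)}(\sigma)$, $j\geq0$, at apparent points with $|\sigma|>R$. In particular, it is a period.

\textup{(b)} For a proper solution, the $v_\ell$ suffice.

\textup{(c)} Suppose $T_c\neq I$ for only one $c$ with $0<|c|\leq R$, and $\rk(T_c-I)=1$. Then every proper solution has an Ap\'ery number, and these numbers form exactly the $\Qb$-span of the $v_\ell$.

If the coefficients of $\phi$ are nonnegative, one may take $\Gamma=\RR_{>0}^n$.
\end{thm}

The normal function in Theorem \ref{tA} lives on the open fibers $\{1=t\phi\}\subset\Gm^n$, so it is \emph{mixed} in the sense of \cite[\S4.3]{GKS}. The problem in its original form asks for cycles on compact fibers. Let $Y\supset\Gm^n$ be a smooth variety on which $\phi$ extends to a proper map to $\mathbb A^1$, as in \S\ref{S21}. Write $V_\xi$ for the THNF of a class $\xi\in\CH^p(Y,2p-n)=H^n_{\mathcal M}(Y,\QQ(p))$.

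\begin{thm}\label{tB}
\textup{(a)} Each of the $105$ families of smooth Fano threefolds has a mirror $\phi$, with any prescribed constant term in $\QQ_{\geq0}$, for which Theorem \ref{tA} holds with $V$ a branch of $V_\xi$, where $\xi\in\CH^3(Y,3)$ extends $\{\ux\}$.

\textup{(b)} Let $\xc$ be a toric Fano $n$-fold with $b_6\leq b_4$ \textup{(}automatic if $n\leq5$\textup{)}, or a smooth fourfold linear section of $G(2,7)$. Then $\xc$ has a mirror for which Theorem \ref{tA} holds with
$$V=V_\xi+(2\pi\ay)^2V_{\xi'},\qquad \xi\in\CH^n(Y,n),\quad\xi'\in\CH^{n-2}(Y,n-4).$$
Near any point of $R<|t|\leq\infty$, both branches can be taken holomorphic.
\end{thm}

Part (a) contains \cite[Thm.~1.1]{GKS}; see Example \ref{exM}. The section of $G(2,7)$, whose Ap\'ery numbers include $\zeta(4)$, was left open in \cite{Ov}.

One calls $\phi$ \emph{tempered} if $\{\ux\}$ extends to $Y$. Many mirrors of fourfolds are tempered, and it is suggested in \cite[\S1]{Ov} that this should hold in general. It does not, and the bound $n\leq5$ above is sharp.

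\begin{thm}\label{tC}
For $n\geq6$, the standard mirror of $\PP^{n-3}\times(\PP^1)^3$ is not tempered. Moreover, $V$ is not a $\CC$-linear combination of THNFs of cycles on its compact fibers.
\end{thm}

We do not address the existence of mirrors, nor the refinement in \cite[Problem 5.3]{GKS} which asks for limits at the north pole. Theorem \ref{tC} does not rule out a realization of the same numbers by other normal functions, and the problem with compact fibers remains open in general.

Here is the idea behind Theorem \ref{tA}. A solution $U$ determines, by the polarization and integration by parts, a rational form $\rho(1/\phi)\Omega$. If $U$ has Ap\'ery number $\alpha$, then over the disk $|t|\leq R$, and relative to the fiber at $0$, this form is Poincar\'e dual to $\pm\alpha$ times the compact torus. So its integral over any cycle $\Gamma$ above that disk which meets the torus once is $\pm\alpha$. No Hodge class at the south pole is needed.

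The closest antecedent is the formula of Bloch-Vlasenko \cite{BV} and Kerr \cite{Ke2} expressing Ap\'ery constants through a Mellin transform of the vanishing period. It is proved there for operators with a single Jordan block at $0$ and a conifold-type monodromy nearby. The function $V$ is studied, for tempered $\phi$ with an involution, in \cite{Ke1}.

After preliminaries in \S\S\ref{S2}-\ref{S3}, we prove Theorem \ref{tA} in \S\ref{S4}, Theorem \ref{tB}(a) in \S\ref{S5}, and the rest in \S\ref{S6}. Homology, cohomology and Chow groups have rational coefficients unless indicated otherwise. A sign $\pm$ in a period formula depends only on orientation conventions.

\section{Arbitrary Laurent polynomials}\label{S2}

\subsection{Landau-Ginzburg models}\label{S21}
Choose a smooth projective compactification $\cx$ of $\Gm^n$, over the field of definition of $\phi$, with normal crossing boundary, on which $1/\phi$ extends to a morphism $\tau\colon\cx\to\PP^1$. Put $X_t=\tau^{-1}(t)$ and $Y=\cx\setminus X_0$. Let $\Sigma\subset\PP^1(\Qb)$ be a finite set containing $0$, $\infty$ and the zeros of $q_0$, such that $\tau$ is smooth on all strata over $\cu=\PP^1\setminus\Sigma$.

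Given a primitive $w\in\ZZ^n$, choose monomial coordinates $z,y_1,\dots,y_{n-1}$ of $w$-weights $1,0,\dots,0$. Then $\phi=z^{-m}(\phi_w(y)+O(z))$ with $\phi_w\neq0$, and $m>0$ since the origin is interior to $\Delta$.

Let $D$ be a boundary divisor in any smooth variety containing $\Gm^n$ as a dense open subset. As $\ord_D$ has no center on $\Gm^n$, the vector $\ord_D(\ux)$ is a positive multiple of some primitive $w$. The corresponding $y_i$ restrict to nonzero rational functions $\bar y_i$ on $D$.

\begin{lem}\label{lval}
If $\phi$ is regular along $D$, then $\phi_w(\bar y)=0$. If the $\bar y_i$ are algebraically dependent, then $\Omega$ is regular along $D$.
\end{lem}
\begin{proof}
If $\phi_w(\bar y)\neq0$ then $\ord_D\phi=-m\,\ord_Dz<0$. The form $\Omega$ has at most a simple pole on $D$, with residue a multiple of $\mathrm{dlog}\,\bar y_1\wedge\dots\wedge\mathrm{dlog}\,\bar y_{n-1}$.
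\end{proof}

Thus $\Omega$ is regular on $Y$. Since it spans the logarithmic $n$-forms on $\Gm^n$,
\begin{equation}\label{eF}
F^nH^n(Y,\CC)=H^0(\cx,\Omega^n_\cx(\log X_0))=\CC\,\Omega .
\end{equation}
Put $\theta=(2\pi\ay)^{-n}\Omega$ and write $\Omega=\tfrac{d\tau}{\tau}\wedge\varpi$. For $t\in\cu$, the form
$$\Omega_t=\frac{\Omega}{1-t\phi}=\frac{\tau\,\Omega}{\tau-t}$$
is regular on $\cx\setminus X_t$, with residue $\varpi_t\in H^0(X_t,\Omega^{n-1})$.

\subsection{Variation of Hodge structure}
Let $\HH=R^{n-1}\tau_*\QQ|_\cu$, with intersection form $Q$. We identify its sections with cycles, so that $Q(\epsilon,\varpi)=\int_\epsilon\varpi$. The pairing $\langle\,,\rangle=(2\pi\ay)^{1-n}Q$ is defined over $\Qb(t)$ on de Rham cohomology. Write $\nabla$ for the Gauss-Manin derivative along $\delta$.

\begin{prop}\label{pM}
\textup{(i)} There is a $T_0$-invariant section $\gamma$ of $\HH$ near $0$ with $\langle\gamma,\varpi\rangle=A$.

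\textup{(ii)} The monodromy orbit of $\gamma$ spans an absolutely irreducible sub-VHS $\MM$, on which $Q$ is nondegenerate. Its de Rham realization $\cm$ is defined over $\Qb(t)$, with basis $\varpi_j=\nabla^j\varpi$, $0\leq j<r$. The map $f\mapsto\langle f,\varpi\rangle$ identifies $\MM_\CC$ with $\ker L$.

\textup{(iii)} $L$ is Fuchsian, with rational exponents which are $\geq0$ at $0$ and $>-1$ at each $\sigma\in\CC^*$. In particular, a solution of $Ly=0$ which is single-valued about $\sigma\in\CC^*$ is holomorphic there.
\end{prop}

\begin{proof}
(i) By \eqref{eF}, $\mathrm{Gr}^W_{2n}H^n(Y)$ maps isomorphically to $H^n(\Gm^n)$. Dually, $W_0H^n(\cx,X_0)$ is spanned by the class of the compact torus $\TT$. As $H^*(\cx)$ is pure and $n\geq2$, the coboundary $W_0H^{n-1}(X_0)\to W_0H^n(\cx,X_0)$ is bijective. Let $\gamma_0$ be the preimage of $[\TT]$, and $\gamma$ its image in the nearby fiber. In homological terms, $\TT$ bounds a chain in $\cx$ which meets $X_t$ in $\gamma$. So $\TT$ is homologous in $\cx\setminus X_t$ to the tube over $\gamma$, once we adjust the sign of $\gamma$. Hence $\langle\gamma,\varpi\rangle=(2\pi\ay)^{-n}\int_\TT\Omega_t=A$.

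(ii) On the unipotent part of the limiting MHS $\psi_0\HH$, the subspace $W_0$ is the image of $(\log T_0)^{n-1}$, and consists of invariants. By the local invariant cycle theorem \cite[6.2.9]{BBD} and strictness, it is spanned by $\gamma$. So $T_0$ has exactly one unipotent Jordan block of size $n$.

Now $\HH_\CC$ is semisimple \cite[\S4.2]{De}. In a decomposition into irreducibles, exactly one summand has such a block. That summand contains $\gamma$, is self-dual, and is isomorphic to no other. It therefore equals $\MM_\CC$, and is orthogonal to the other summands for every flat pairing. Its projector is a central idempotent of $\mathrm{End}(\HH)$, hence has Hodge type $(0,0)$ and is defined over $\Qb(t)$.

Let $\varpi'$ be the projection of $\varpi$ to $\cm$. Its Hodge norm satisfies $\|\varpi'_t\|\leq\|\varpi_t\|$. By Fubini, $\Omega'=\tfrac{d\tau}\tau\wedge\varpi'$ is then locally $L^2$ on $Y$, and $|\tau|^\varepsilon\Omega'$ is $L^2$ near $X_0$ for each $\varepsilon>0$. So $\Omega'$ is regular on $Y$ with logarithmic poles on $X_0$. By \eqref{eF} it is a multiple of $\Omega$, and pairing with $\gamma$ gives $\varpi'=\varpi$. Thus $\varpi$ generates the irreducible module $\cm$. Its minimal operator is irreducible and kills $A$, so it is $L$.

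(iii) Regularity and rationality are general properties of Gauss-Manin connections. For small $\varepsilon>0$, the form $|\tau-\sigma|^{-\varepsilon}\Omega$ is $L^2$ near $X_\sigma$, so $|t-\sigma|^{-\varepsilon}\|\varpi_t\|$ is $L^2$ near $\sigma$. Hodge norms of flat sections grow at most like a power of a logarithm \cite[Thm.~6.6]{Sc}. By Cauchy-Schwarz, every exponent at $\sigma$ is at least $\varepsilon-1$. At $0$, argue likewise with $|t|^{\varepsilon-1}\|\varpi_t\|$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Relative cycles}\label{S23}
A cycle $\Gamma\in H_n(\cx,X_0)$ has a dual class $[\Gamma]\in H^n(Y)$. Define $\deg\Gamma$ by $[\Gamma]|_{\Gm^n}=(\deg\Gamma)[\theta]$. Equivalently, $\deg\Gamma=\Gamma\cdot\TT=\pm\gamma_0(\partial\Gamma)$.

Take a path in $\cu$ which leaves $0$ along a ray, runs up to some $\sigma\in\Sigma\cap\CC^*$, circles it, and returns the same way. Transporting a cycle $\epsilon\in\HH$ along it gives a \emph{Hankel cycle} $\Gamma(\sigma,\epsilon)$, with
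\begin{equation}\label{edeg}
\deg\Gamma(\sigma,\epsilon)=\pm Q((T_\sigma-I)\epsilon,\gamma).
\end{equation}
Let $B$ be an open disk about $0$ of radius slightly greater than $R$, containing no point of $\Sigma$ of modulus $>R$. We call the elements of $H_n(\tau^{-1}B,X_0)$ \emph{inner cycles}. This group does not depend on $B$.

\begin{lem}\label{linner}
Inner cycles are spanned by Hankel cycles over $B$ and cycles lying in fibers. There is an inner Hankel cycle of degree $1$ with $\epsilon\in\MM$. If $\phi$ has nonnegative coefficients, $\Gamma_+=\RR^n_{>0}$ is closed in $Y$ and defines an inner cycle of degree $1$.
\end{lem}

\begin{proof}
By retraction and excision, the group is the sum over $\sigma\in\Sigma\cap B\setminus\{0\}$ of the groups $H_n(N_\sigma,X_t)$, where $N_\sigma$ is the preimage of a small disk about $\sigma$ and $X_t\subset N_\sigma$. The local invariant cycle theorem gives an exact sequence
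$$H_n(X_\sigma)\to H_n(N_\sigma,X_t)\to(T_\sigma-I)H_{n-1}(X_t)\to0,$$
which proves the first claim.

By Proposition \ref{pM}(iii), $A$ has monodromy about some $c$ with $|c|=R$. So $T_c\gamma\neq\gamma$, and \eqref{edeg} gives the second claim.

Finally, if $\phi$ has nonnegative coefficients, it is proper on $\Gamma_+$, and $a_k\leq\phi(\ux)^k$ there. So $\Gamma_+$ lies over $(0,R]$. It meets $\TT$ transversally in one point, and we fix our signs so that its degree is $+1$.
\end{proof}

For use in \S\ref{S6}, let $j\colon\cu\to\PP^1\setminus\{0\}$ be the inclusion. The Leray spectral sequence, which respects MHS \cite{Sa}, gives $H^n(Y,Y\setminus\tau^{-1}\cu)=H^1(\PP^1\setminus\{0\},j_!\HH)$. Let $J\subset H^n(Y)$ be the image of the summand belonging to $\MM$. That summand is an extension of $\IH^1(\PP^1\setminus\{0\},\MM)$ by local invariants, which have weights $<n$ and so die in $H^n(Y)$. Therefore
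\begin{equation}\label{eJ}
J\cong\IH^1(\PP^1\setminus\{0\},\MM)\subset H^1(\cu,\MM).
\end{equation}
The classes of Hankel cycles with $\epsilon\in\MM$ lie in $J$. Hence $J$ maps onto $H^n(\Gm^n)$, and $[\theta]\in J_\CC$ by strictness and \eqref{eF}.

\section{Higher normal functions}\label{S3}

Let $W$ be $\Gm^n$ or $Y$, and put $W_t=W\cap X_t$ for $t\in\cu$. Suppose $\xi\in H^n_{\mathcal M}(W,\QQ(p))$, $p\geq1$, has cycle class $\cl(\xi)$ vanishing on $W_t$. Its normal function is
$$\nu(t)=\mathrm{AJ}(\xi|_{W_t})\in H^{n-1}(W_t,\CC)\big/\big(F^p+H^{n-1}(W_t,\QQ(p))\big).$$
A holomorphic top form on $X_t$ defines a class in $F^{n-1}H_c^{n-1}(W_t,\CC)$. So we may set $V_\xi=\langle\tilde\nu,\varpi\rangle$ for any local lift $\tilde\nu$ of $\nu$. This is the THNF, normalized as in \cite{GKS}. The next statement is a variant of \cite[\S4.3]{GKS}.

\begin{prop}\label{pNF}
If $\Gamma\in H_n(\cx\setminus X_{t_0},X_0)$ and $\cl(\xi)=(2\pi\ay)^p[\Gamma]|_W$, then $(2\pi\ay)^{p-n}\int_\Gamma\Omega_t$ is a branch of $V_\xi$ near $t_0$.
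\end{prop}

\begin{proof}
The cycle $(2\pi\ay)^p\Gamma$ gives a lift $\nu_\QQ$ of $\cl(\xi)$ to $H^n(W,W_t)$. Choose another lift $\nu_F\in F^p$. Abel-Jacobi classes are the extension classes in the sequence of the pair $(W,W_t)$ (see \cite[\S9]{Ja}, \cite[Prop.~4.10]{GKS}); that is, $\nu_\QQ-\nu_F$ is the coboundary of a lift $\tilde\nu(t)$.

The group $H^n(W,W_t)$ is paired into $\QQ(-n)$ with $H^n(\cx\setminus X_t,\cx\setminus(W\cup X_t))$, where $\Omega_t$ defines a class in $F^n$. This class annihilates $\nu_F$, since $p+n>n$. Coboundary is adjoint to $2\pi\ay$ times residue. With the appropriate sign convention for $\mathrm{AJ}$, we get
$$(2\pi\ay)^p\int_\Gamma\Omega_t=2\pi\ay\,Q(\tilde\nu,\varpi)=(2\pi\ay)^nV_\xi(t).\qedhere$$
\end{proof}

\begin{cor}\label{cNF}
Let $\Gamma$ be an inner cycle of degree $1$. Then $V=\int_\Gamma\Omega_t$ is holomorphic for $R<|t|\leq\infty$ and is a branch of the THNF of $\{\ux\}$.

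If $[\Gamma]=\sum_{p\geq1}(2\pi\ay)^{-p}\cl(\xi_p)$ with $\xi_p\in H^n_{\mathcal M}(Y,\QQ(p))$, then near each $\sigma$ with $R<|\sigma|\leq\infty$ we have $V=\sum_p(2\pi\ay)^{n-p}V_{\xi_p}$, for branches holomorphic at $\sigma$.
\end{cor}

\begin{proof}
The first part follows from $\cl(\{\ux\})=[\Omega]$. For the second, $[\Gamma]$ vanishes on $X_\sigma$ and on the nearby fibers. Its summands are Hodge classes of distinct types, so each of them vanishes there too. Lift them to $H^n(Y,X_\sigma)=H_n(\cx\setminus X_\sigma,X_0)$ so that the lifts add up to $\Gamma$, and apply Proposition \ref{pNF}.
\end{proof}

\section{Ap\'ery numbers as limits}\label{S4}

\subsection{Solutions of the recursion}
Let $U$ be a solution of the recursion, and $g=LU$. Since $L$ is Fuchsian, formal solutions of $Ly=g$ converge. Let $S(U)$ be the set of $\sigma\in\CC^*$ at which $Ly=g$ has no holomorphic solution.

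\begin{lem}\label{lS}
The points of $S(U)$ are apparent, and $U$ is proper if and only if $S(U)=\emptyset$.
\end{lem}

\begin{proof}
On holomorphic germs at $\sigma$, the operator $L$ has index $r-\ord_\sigma q_0$ \cite{Ma}. Its kernel has dimension $r-\rk(T_\sigma-I)$ by Proposition \ref{pM}(iii). So it is surjective unless $\sigma$ is apparent.

Let $\mathcal I$ be the annihilator of $A$ in $\mathcal D=\Qb[t^{\pm1},\delta]$. Every recursion for $a_k$ is a left multiple, over $\Qb(k)$, of the one of least order. So $U$ is proper exactly when $PU\in\Qb[t^{\pm1}]$ for all $P\in\mathcal I$. Each such $P$ equals $P'L$ with $P'\in\Qb(t)[\delta]$, whence $PU=P'g$ is rational. If $Ly=g$ with $y$ holomorphic at $\sigma$, then $P'g=Py$ has no pole there. Thus $S(U)=\emptyset$ implies properness.

Conversely, let $U$ be proper and $\sigma\in\Qb^*$. The functional $P\mapsto(PU)(\sigma)$ on $\mathcal I$ vanishes on $\mathcal I\cap(t-\sigma)\mathcal D=(t-\sigma)\mathcal I$. It therefore extends to $\mathcal D/(t-\sigma)\mathcal D$, where it has the form $P\mapsto(Py)(\sigma)$ for a formal power series $y$ at $\sigma$. Taking $P=\delta^jL$ for all $j$ gives $Ly=g$.
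\end{proof}

\subsection{The form attached to a solution}
Put $\Lambda=\bigoplus_{j<r}\Qb[[t]]\varpi_j$. Since $q_0(0)\neq0$, this lattice is stable under $\nabla$, and the eigenvalues of the residue are the exponents of $L$ at $0$. They are nonnegative, so the periods of the $\varpi_j$ grow at most like a power of $\log t$. In particular the rational functions $\langle\varpi_i,\varpi_j\rangle$ are regular at $0$.

\begin{lem}\label{lrho}
There are $\rho\in\Qb(t)$, vanishing at $0$ and with finite poles only in $S(U)$, and a convergent $\mu\in t\Lambda$, such that
\begin{equation}\label{emu}
\nabla\mu=\rho\,\varpi\qquad\text{and}\qquad\langle\mu,\varpi\rangle-U\in\Qb(t).
\end{equation}
\end{lem}

\begin{proof}
Define $\tilde U\in\cm\otimes\Qb((t))$ by $\langle\tilde U,\varpi_j\rangle=\delta^jU$ for $j<r$. Then $\eta=\nabla\tilde U$ satisfies
\begin{equation}\label{eeta}
\langle\eta,\varpi_j\rangle=0\quad(j<r-1),\qquad\langle\eta,\varpi_{r-1}\rangle=g/q_0.
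\end{equation}
So $\eta$ belongs to $\cm$ and is regular on $\cu$. At each $\sigma\in\Sigma\cap\CC^*$ outside $S(U)$, the same recipe applied to a holomorphic solution of $Ly=g$ gives a meromorphic primitive of $\eta$.

By the Chinese remainder theorem, some rational section $\beta$, regular on $\cu$, agrees to high order with these primitives and with $\tilde U$ at $0$. Then $\tilde U-\beta\in t\Lambda$, and $\eta-\nabla\beta=\sum_{j<r}p_j\varpi_j$, where the $p_j$ vanish at $0$ and are regular on $\CC\setminus S(U)$. These are linear conditions on $\beta$ with algebraic coefficients, so we may take $\beta\in\cm$.

Repeated use of $p\,\varpi_j=\nabla(p\,\varpi_{j-1})-(\delta p)\varpi_{j-1}$ now gives $\eta-\nabla\beta=\rho\,\varpi+\nabla\beta'$, with $\rho=\sum(-\delta)^jp_j$ and $\beta'\in\cm\cap t\Lambda$. Put $\mu=\tilde U-\beta-\beta'$.
\end{proof}

\begin{prop}\label{pkey}
Let $\rho,\mu$ be as in Lemma \ref{lrho}.

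\textup{(i)} Continue $U$ to $\sigma$ along the path of a Hankel cycle, and suppose that $U-\langle f,\varpi\rangle$ is single-valued about $\sigma$, where $f\in\MM_\CC$. Then
$$\int_{\Gamma(\sigma,\epsilon)}\rho(\tau)\,\Omega=-Q((T_\sigma-I)\epsilon,f).$$

\textup{(ii)} If $U$ has Ap\'ery number $\alpha$, then $\int_\Gamma\rho(\tau)\,\Omega=\pm\alpha\deg\Gamma$ for every inner cycle $\Gamma$.
\end{prop}

\begin{proof}
(i) The variation of $\mu-f$ about $\sigma$ is a flat section of $\MM_\CC$ with zero period, so it vanishes. Hence $\mu-f$ takes the same values on the outgoing and returning parts of the path, while $\epsilon$ returns as $T_\sigma\epsilon$. By Fubini, the integral is that of
$$\rho\,Q(\epsilon,\varpi)\tfrac{dt}t=d\,Q(\epsilon,\mu-f)$$
along the path. It therefore equals $\lim_{t\to0}Q((T_\sigma-I)\epsilon,\mu-f)$. The periods of $\mu\in t\Lambda$ tend to $0$, and the formula follows.

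(ii) Shrink $B$ so that $U-\alpha A$ is holomorphic on it. Then $S(U)\cap B=\emptyset$, and $\rho(\tau)\Omega$ is a holomorphic $n$-form on $\tau^{-1}B$. For a cycle in a fiber, both sides vanish. For a Hankel cycle, use (i) with $f=\alpha\gamma$, and \eqref{edeg}. Lemma \ref{linner} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}
Let $\Gamma$ be any inner cycle of degree $1$. Lemma \ref{linner} supplies one, and allows $\Gamma_+$ when the coefficients are nonnegative. Corollary \ref{cNF} identifies $V$ as a THNF. We have
$$v_\ell=\int_\Gamma\tau^\ell\,\Omega,\qquad V^{(j)}(\sigma)=j!\int_\Gamma\frac{\tau\,\Omega}{(\tau-\sigma)^{j+1}}.$$
Expand $\rho(t)/t$ in partial fractions. Parts (a) and (b) then follow from Proposition \ref{pkey}(ii) and Lemma \ref{lS}.

For (c), join $0$ to the other points of $\Sigma\cap B$ by disjoint paths, and let $U$ be proper. At the end of each path, $U$ is a holomorphic function plus a solution of $Ly=0$. That solution is holomorphic too, except possibly at $c$. At $c$, the holomorphic solutions form a hyperplane which does not contain $A$. So some $U-\alpha A$ is holomorphic at the end of every path, hence on $B$.

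It remains to realize each $v_\ell$. As the exponents at $0$ are nonnegative, $\nabla$ is bijective on $t\Lambda$. Solve $\nabla\mu=t^\ell\varpi$ there, and put $U=\langle\mu,\varpi\rangle\in\Qb[[t]]$. By the Leibniz rule, $LU$ is rational. Near $\sigma\in\CC^*$, define a section $\mu_\sigma$ of $\MM\otimes\mathcal O$ by
$$Q(f,\mu_\sigma(t))=\int_\sigma^ts^{\ell-1}Q(f,\varpi_s)\,ds\qquad(f\in\MM).$$
The integrals converge by Proposition \ref{pM}(iii), and $\mu_\sigma$ is single-valued because the definition commutes with monodromy. So $y=\langle\mu_\sigma,\varpi\rangle$ is single-valued and $o(|t-\sigma|^{-1})$, hence holomorphic. Since $\mu-\mu_\sigma$ is flat, $Ly=LU$. Thus $LU$ is a polynomial and $U$ is proper. By Proposition \ref{pkey}(ii) with $\rho=t^\ell$, its Ap\'ery number is $\pm v_\ell$. \qed

\begin{example}\label{exM}
For the Mukai threefolds, the operators listed in \cite[\S5]{GKS} have $r=3$ and $q_1=\tfrac32\delta q_0$. The solution of interest has $U(0)=0$ and $LU=t$. Put $\mathcal Y=\langle\varpi,\varpi_2\rangle$. Differentiating $\langle\varpi,\varpi\rangle=0$ gives $\langle\varpi,\varpi_1\rangle=0$ and $\delta\mathcal Y=\tfrac23\langle\varpi,\varpi_3\rangle$, so $q_0\mathcal Y$ is a constant $\kappa$. The Gram matrix of the $\varpi_j$ has determinant $\mathcal Y^3$, so $\kappa\in\Qb^*$ and $\tilde U\in t\Lambda$. By \eqref{eeta} we may take $\mu=\tilde U$ and $\rho=t/\kappa$. In all five cases, then,
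$$\alpha=\pm\kappa^{-1}\lim_{t\to\infty}tV(t).$$
For $V_{10}$, change the signs of the variables in \cite[\S5.3]{GKS} and put $x_i=(1+x_3)y_i$ for $i=1,2$. This gives
$$v_1=\int_{\RR_{>0}^3}\frac{dy_1\,dy_2\,dx_3}{(1+y_1)(1+y_2)(1+y_1+y_2)(1+x_3)^2}=\int_0^\infty\frac{\log(1+y)}{y(1+y)}\,dy=\zeta(2).$$
So the south pole is accessible even though $T_\infty$ is not unipotent; compare \cite[Rem.~6.6]{GKS}.
\end{example}

\subsection{Limits of ratios}\label{S44}
Call $c\in\CC^*$ a \emph{conifold point} if it is a simple zero of $q_0$, $T_c\neq I$, and each non-holomorphic solution of $Ly=0$ has leading singular term a multiple of $(t-c)^{n/2-1}$, times $\log(t-c)$ if $n$ is even.

\begin{prop}
Let $U$ be a solution of the recursion with $u_k-\alpha a_k=o(a_k)$.

\textup{(i)} If the zeros of $q_0$ on $|t|=R$ are conifold points, then $U$ has Ap\'ery number $\alpha$.

\textup{(ii)} If $S(U)$ misses $|t|=R$, for instance if $U$ is proper, then Theorem \ref{tA}\textup{(a),(b)} hold for $\alpha$, with $V$ replaced by a complex affine combination of branches which is independent of $U$.
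\end{prop}

\begin{proof}
At each singular point $c$ on the circle, $A$ and $U$ expand in terms $(1-t/c)^e\log^j(1-t/c)$. By singularity analysis \cite[Ch.~VI]{FS}, a non-holomorphic term contributes asymptotically a nonzero multiple of $c^{-k}k^{-e-1}\log^{j'}k$ to the $k$th coefficient. Here $j'=j-1$ if $e\in\ZZ_{\geq0}$, and $j'=j$ otherwise. A nontrivial combination of the sequences $(R/c)^k$ does not tend to $0$. So $U-\alpha A$ has no term contributing as much as a dominant term of $A$. This proves (i).

For (ii), fix a dominant term of $A$, at $c$ say. Its coefficient in $\langle f,\varpi\rangle$ is a linear function of $f\in\MM_\CC$ which vanishes on $T_c$-invariants. It therefore equals $Q((T_c-I)\epsilon,f)$ for some $\epsilon\in\MM_\CC$. Choose $f$ so that $U-\langle f,\varpi\rangle$ is holomorphic at $c$. Then $Q((T_c-I)\epsilon,f-\alpha\gamma)=0$, while $Q((T_c-I)\epsilon,\gamma)\neq0$. Scale the complex cycle $\Gamma(c,\epsilon)$ to have degree $1$. Proposition \ref{pkey}(i) gives $\int_{\Gamma(c,\epsilon)}\rho(\tau)\Omega=\pm\alpha$, and we conclude by partial fractions as before.
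\end{proof}

\section{The Problem for Fano threefolds}\label{S5}

\subsection{The mirrors}
Throughout this section, $n=3$.

\begin{defn}
We call $\phi$ \emph{elementary} if its coefficients lie in $\QQ_{\geq0}$ and, for every primitive $w$, each irreducible component $C$ of $\{\phi_w=0\}\subset\Gm^2$ satisfies:
\begin{itemize}
\item $C$ is defined over $\RR$, and isomorphic over $\RR$ to $\PP^1$ minus some real points; and
\item $m_2+(1+m_1)^k=0$ on $C$, for some $k\geq0$ and independent monomials $m_1,m_2$.
\end{itemize}
\end{defn}

When $m_1,m_2$ are coordinates on $\Gm^2$, we say that $m_2+(1+m_1)^k$ has \emph{type} $A_k$. Its zero locus satisfies both conditions.

\begin{lem}\label{l105}
Every family of smooth Fano threefolds has an elementary mirror, with any prescribed constant term in $\QQ_{\geq0}$.
\end{lem}

\begin{proof}
The constant term affects neither the $\phi_w$ nor the mirror property. By \cite{CCGK}, which uses computer calculations of periods, the 98 families with very ample anticanonical class are mirror to Minkowski polynomials. By definition \cite{ACGK}, these have nonnegative integer coefficients, and each $\phi_w$ is a monomial times a product of polynomials of types $A_k$.

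For the other seven, put
$$\lambda=1+x+y+z,\qquad f_1=\frac{(1+x+y)^6}{xy^2},\qquad f_2=\frac{(1+x+y)^4}{xy},$$
and use the following models of Givental type (cf.\ \cite{Pr}):
$$\begin{array}{c|c||c|c}
1\text{-}1&\lambda^6/(xyz)&2\text{-}1,\ 2\text{-}3&(1+z)(f_i+1/z),\ \ i=1,2\\
1\text{-}11&f_1/z+z&10\text{-}1,\ 9\text{-}1&f_i+z+1/z,\ \ i=1,2\\
2\text{-}2&\lambda^2/x+\lambda^4/(yz)&&
\end{array}$$
The multinomial theorem gives the quantum periods listed in \cite{CCGK}.

Initial forms are multiplicative. Those of $\lambda$, $1+z$, $f_i+1/z$ and $f_i+z+1/z$ are monomials times powers of polynomials of type $A_k$. This settles five cases.

For 2-2, $\phi=\lambda^2(yz+x\lambda^2)/(xyz)$. An initial form of $yz+x\lambda^2$ involving both summands is $yz+x\lambda_w^2$, and comparing weights shows that $\lambda_w$ has at most two terms. In each such case one gets a monomial times a polynomial of type $A_0$ or $A_2$.

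For 1-11, all components have type $A_k$ except the curve $x(yz)^2+(1+x)^6=0$, in the torus with coordinates $x,yz$. Its equation has the required shape, and $x=-s^2$, $yz=(1-s^2)^3/s$ identifies it with $\PP^1\setminus\{0,1,-1,\infty\}$.
\end{proof}

\subsection{The symbol and the positive orthant}
Temperedness is known for Minkowski polynomials \cite{dS}, by the method of \cite{DK}. We need it for nonreflexive polytopes too, and we must also determine the class of the extended symbol.

\begin{prop}\label{p3}
If $\phi$ is elementary, then $\{\ux\}$ extends to some $\xi\in\CH^3(Y,3)$, and $\cl(\xi)=(2\pi\ay)^3[\Gamma_+]$.
\end{prop}

\begin{proof}
Let $Y'=\Gm^3\sqcup\coprod D'$ be an open subset of $Y$, defined over $\QQ$, where the $D'$ are disjoint smooth dense open subsets of the components $D$ of $Y\setminus\Gm^3$. We shrink the $D'$ as needed. The complement of $Y'$ has dimension $\leq1$, so $H^3(Y)\to H^3(Y')$ is injective.

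\emph{Step 1: extending the symbol.} By Lemma \ref{lval}, $\bar y$ maps $D'$ into a component $C$ of $\{\phi_w=0\}$. The residue of $\{\ux\}$ along $D$ is a rational multiple of $\{\bar m_1,\bar m_2\}$. Up to torsion this is $k\{-\bar m_1,1+\bar m_1\}=0$ if $k>0$, and it is torsion if $k=0$. So $\{\ux\}$ extends to $Y'$. It then extends to $Y$ by localization, because $\CH^1(-,2)$ of a smooth curve and $\CH^0(-,2)$ of a point vanish. By \eqref{eF}, $\cl(\xi)=[\Omega]$. Hence $[\theta]\in H^3(Y,\CC)$ is rational, and equals $[\mathrm{Re}\,\theta]$.

\emph{Step 2: a model for the boundary.} Let $W\supset\Gm^3$ be any smooth real threefold on which $\Omega$ is regular and $\Gamma_+$ is closed. Put
$$e_W=[\mathrm{Re}\,\theta]-[\Gamma_+]\in H^3(W,\RR).$$
This class vanishes on $\Gm^3$. It is \emph{odd}, meaning that complex conjugation on $W(\CC)$ acts on it by $-1$. We must show that $e_Y=0$.

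Fix $D$, and let $h(y)$ be a real equation of the corresponding curve $C$. In $\Gm^2\times\mathbb A^1_z$, blow up $\{h=z=0\}$, then $\{h=z/h=0\}$, and so on, $N=\ord_Dz$ times in all. Let $W$ be the complement of the strict transform of $\{z=0\}$, which is $\{z/h^N=0\}$ in the last chart. Since $\ord_D(z/h^N)\leq0$, the valuation $\ord_D$ has a center on $W$, and so does its conjugate. We thus get a morphism $\Gm^3\cup D'\cup\overline{D'}\to W$ extending the identity, where the bar denotes conjugation.

The boundary of $W$ lies over $C$. So $\Omega$ is regular on $W$, by Lemma \ref{lval}. Also $\Gamma_+$ is closed in $W$, because $\phi_w$ has no zero on $\RR_{>0}^2$. Outside codimension two, the boundary is a disjoint union of copies of $C\times\Gm$. Conjugation acts by $-1$ on $H^1(C\times\Gm)$, as all punctures are real, and by $-1$ on the Thom class. By the Gysin sequence, it acts trivially on the kernel of $H^3(W)\to H^3(\Gm^3)$. The odd class $e_W$ is therefore zero, and $e_Y$ vanishes on $\Gm^3\cup D'\cup\overline{D'}$.

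\emph{Step 3: gluing.} Consider the Gysin sequence, with real coefficients,
$$H^2(\Gm^3)\to\bigoplus_DH^3_{D'}(Y')\to H^3(Y')\to H^3(\Gm^3).$$
Its first term has no odd part, so $e_{Y'}$ has a unique odd preimage $(e_D)$. The same sequence for $\Gm^3\cup D'\cup\overline{D'}$, together with Step 2, shows that each $e_D$ is zero. Hence $e_Y=0$.
\end{proof}

Theorem \ref{tB}(a) follows from Lemma \ref{l105}, Proposition \ref{p3} and Corollary \ref{cNF}, with $\Gamma=\Gamma_+$.

\section{Higher dimensions}\label{S6}

\subsection{Toric Fano manifolds}
Let $\xc$ be toric, with Betti numbers $b_i$. Its standard mirror is $\phi=\sum_v\ux^v$, summed over the primitive generators of the rays of its fan \cite[\S C]{CCGK}. The proper faces of $\Delta$ are unimodular simplices.

We first construct $\cx$ over $\ZZ$. Start with a smooth projective toric scheme whose fan refines the normal fan of $\Delta$. Near the boundary, $\phi=h/\prod z_i^{m_i}$ with $m_i>0$, where the $z_i$ define the boundary components. On each boundary orbit, $h$ is a unit times $1+y_1+\dots+y_j$ in suitable coordinates. So along the base locus $Z=\{h=\prod z_i=0\}$, the functions $h,z_i$ are part of a coordinate system over $\ZZ$.

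Blow up $\{h=z_1=0\}$, then $\{h/z_1=z_1=0\}$, and so on, $m_1$ times; then treat $z_2,z_3,\dots$ likewise. At each stage, the points outside the chart just described lie over $t=0$, and in the last chart $h$ has been replaced by $\phi$. The resulting $\cx$ is smooth and projective over $\ZZ$, the divisor $X_0$ has relative normal crossings, and $Y\setminus\Gm^n=Z\times\mathbb A^1$, with $\phi$ the second projection.

Thus $Y$ is smooth and stratified by complements of hyperplane arrangements, so $H^n(Y)$ underlies a mixed Tate motive over $\QQ$. Its $\ell$-adic realization is unramified away from $\ell$. We use the following facts from \cite[\S1 and 2.14]{DG}:
\begin{itemize}
\item such a motive is a mixed Tate motive over $\ZZ$;
\item its sub-MHS underlie submotives;
\item over $\ZZ$, $\mathrm{Ext}^1(\QQ(0),\QQ(k))=0$ for $k=1,2$; and
\item $\mathrm{Ext}^2=0$, so every morphism of motives $\QQ(-p)\to H^n(Y)$ comes from $H^n_{\mathcal M}(Y,\QQ(p))$.
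\end{itemize}

Let $E$ be the image of $H^n(Y,X_t)\to H^n(Y)$, for $t\in\cu$ with $|t|>R$. It contains $[\Gamma_+]$. Since $Y\setminus\Gm^n$ is a product, $H^n(Y,X_t)\cong H^n(\Gm^n,X_t\cap\Gm^n)$, as in \cite[Prop.~4.1]{GKS}. By the formula of Batyrev-Borisov \cite{BB} and Borisov-Mavlyutov, in the form given in \cite{KS}, the dual of this group, twisted by $\QQ(-n)$, has Hodge-Deligne polynomial
$$\sum_{\emptyset\leq F\leq\Delta}v^{\dim F+1}\,l^*(F;u/v)\,g([F,\Delta];uv).$$
Here $l^*$ is the local $h^*$-polynomial, which vanishes on nonempty unimodular simplices, and $g$ is Stanley's polynomial. So only $F=\Delta$ and $F=\emptyset$ contribute. The first accounts for a piece of $H^n(Y,X_t)$ of weight $n-1$, which dies in $H^n(Y)$. The second gives $g_k=b_{2k}-b_{2k-2}$ copies of $\QQ(k-n)$, for $0\leq k\leq n/2$.

By hard Lefschetz, $g_k$ is the Hilbert function of the ring $H^*(\xc)/(c_1)$, which is generated by divisors. Hence $b_6\leq b_4$ forces $g_k=0$ for $3\leq k\leq n/2$. Then $E$ has weights among $2n-4,2n-2,2n$, and by the facts above it is a direct sum of Tate motives, spanned by motivic cohomology classes.

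Conjugation acts by $(-1)^p$ on $\QQ(-p)$, and by $(-1)^n$ on $[\Gamma_+]$. So $[\Gamma_+]$ has components in $\QQ(-n)$ and in the copies of $\QQ(2-n)$ only. Corollary \ref{cNF} now proves the toric case of Theorem \ref{tB}(b).

\subsection{Fourfolds}

\begin{prop}\label{p4}
Suppose $n=r=4$, $\phi$ is tempered, and $\IH^1(\PP^1,\MM)$ has Hodge type $(2,2)$. Then the conclusion of Theorem \ref{tB}\textup{(b)} holds for $\phi$.
\end{prop}

\begin{proof}
Let $\xi$ extend $\{\ux\}$, and let $\Gamma$ be the Hankel cycle of Lemma \ref{linner}. Then $[\Gamma]-[\theta]$ is a rational class in $J$ which vanishes on $\Gm^4$. Since $T_0$ has a single Jordan block on $\MM$, \eqref{eJ} makes $J$ an extension of $\QQ(-4)$ by $\IH^1(\PP^1,\MM)$. So $[\Gamma]-[\theta]$ is a Hodge class in $W_4H^4(Y)$, and lifts to a Hodge class on $\cx$. The Hodge conjecture holds for uniruled fourfolds \cite{CM}, which provides $\xi'$. Apply Corollary \ref{cNF}.
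\end{proof}

By \cite[Thms.~1.1 and 1.5]{Ov}, the fourfold section of $G(2,7)$ has a tempered mirror. Its operator, of order $4$ \cite{BCKS}, has maximal unipotent monodromy at $0$ and $\infty$, and $\rk(T_\sigma-I)=1$ at the three other points with nontrivial monodromy. So $\IH^1(\PP^1,\MM)$ has rank $3+3+3-8=1$ and weight $4$. Proposition \ref{p4} applies, completing the proof of Theorem \ref{tB}.

\subsection{A mirror which is not tempered}
We now prove Theorem \ref{tC}. The computation is an instance of the relation between oscillatory integrals and the gamma class \cite{Ir,GI}. That temperedness should force certain extension classes to be torsion is already visible in \cite[Problem 5.3(a)]{GKS}.

A \emph{rapid decay cycle} is a class in $H_n(\Gm^n,\{\mathrm{Re}\,\phi\gg0\})$. Over it one may integrate $e^{-s\phi}\Omega$, for $s>0$. Consider first the mirror of $\PP^m$. Put $N=m+1$, and write $\mathsf G$ for Euler's gamma function. Mellin inversion and the residue theorem give
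$$\int_{\RR^m_{>0}}e^{-s\phi}\Omega=\frac1{2\pi\ay}\int_{\mathrm{Re}\,h=1}\mathsf G(h)^Ns^{-Nh}dh=\int_{\PP^m}\mathsf G(1+h)^Ns^{-Nh}\sum_{k\geq0}\frac{s^{Nk}}{\prod_{i=1}^k(h-i)^N},$$
where on the right $h$ is the hyperplane class. Continuation about $s=0$ acts on rapid decay cycles, and multiplies the last integrand by $e^{-2\pi\ay Nh}$. Taking the logarithm of this unipotent operator, we see that inserting any power of $2\pi\ay h$ again gives the integral over a rational rapid decay cycle.

Now let $\xc=\PP^m\times(\PP^1)^3$ with $m=n-3\geq3$. Write $e$ for the sum of the hyperplane classes of the three lines, so that $c_1=Nh+2e$. Taking products of cycles, we obtain for each $P\in H^{2m}(\xc)$ a rational rapid decay cycle with integral
$$\mathcal P(s)=(2\pi\ay)^m\int_{\xc}\hat{\mathsf G}\,s^{-c_1}K(s)\,P.$$
Here $K$ is entire, $K(0)=1$, and
$$\hat{\mathsf G}=\exp\left(\mathsf G'(1)c_1+\tfrac N2\zeta(2)h^2-\tfrac N3\zeta(3)h^3+\cdots\right).$$
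Choose $P=\sum_{i=0}^3(Nh)^{m-i}(-2e)^i$. Then $c_1P=0$ and $\int h^3P=-48N^{m-3}$. So $\mathcal P$ is entire, and
\begin{equation}\label{ez}
\mathcal P(0)=16N^{m-2}\zeta(3)(2\pi\ay)^{n-3}\notin(2\pi\ay)^n\RR .
\end{equation}

We claim that $\mathcal P(0)$ is a period of $\Omega$ on $Y$. Represent our cycle by a compact chain with boundary in $X_{t_0}$, for small $t_0>0$, together with the transport of that boundary along $(0,t_0]$. As in Lemma \ref{linner}, the compact chain is homologous in $(Y,X_{t_0})$ to a sum of cycles in fibers and of transports of cycles $\epsilon_i$ along loops in $\cu$. Discard the former, and project each $\epsilon_i$ to $\MM$. Since $\varpi\in\cm$, this changes no integral. We get a rational chain $\mathcal C$, with boundary $f\in\MM_{t_0}$, such that
$$\mathcal P(s)=\int_{\mathcal C}e^{-s\phi}\Omega\pm\int_0^{t_0}e^{-s/t}Q(f,\varpi)\frac{dt}t .$$
If $f\neq0$, then $Q(f,\varpi)$ is asymptotic to a nonzero multiple of some $t^a\log^jt$. A high derivative of the second term is then unbounded as $s\to0^+$, although the first term and $\mathcal P$ are entire. So $f=0$, and $\mathcal C$ closes up to a compact cycle in $Y$ with $\int_{\mathcal C}\Omega=\mathcal P(0)$.

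By \eqref{ez}, the class $[\theta]\in H^n(Y,\CC)$ is not rational. An extension of $\{\ux\}$ would have class $[\Omega]$ by \eqref{eF}. So none exists, for any choice of $\cx$.

Finally, suppose that $V$ is a $\CC$-linear combination of THNFs of cycles on $\tau^{-1}\cu$, after enlarging $\Sigma$ if necessary. By Lemma \ref{linner}, we may assume that $\Gamma$ is a sum of Hankel cycles with $\epsilon\in\MM$, without changing $V$ or $\deg\Gamma$. Then $V$ is a sum of Cauchy integrals $\int Q(\epsilon,\varpi_s)\frac{ds}{s-t}$. Its monodromy is a cocycle with values in $\ker L\cong\MM_\CC$, and represents a nonzero multiple of $[\Gamma]\in J\subset H^1(\cu,\MM)$.

The monodromy of a THNF represents a multiple of a Hodge class \cite[Rem.~4.7]{GKS}. So $[\Gamma]$ lies in the intersection of $J$ with the span of the Hodge classes in $H^1(\cu,\MM)$. This intersection is a direct sum of Tate structures, and it maps onto $H^n(\Gm^n)$ because $\deg\Gamma=1$. It therefore contains a rational class in $F^n$ which restricts to $[\theta]$ on $\Gm^n$. By \eqref{eF} that class is $[\theta]$ itself, a contradiction. \qed

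\end{document}
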